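\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\WF}{WF}
\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\til}{\widetilde}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}
\newcommand{\Oh}{\mathcal O(h^\infty)}
\newcommand{\Trbb}{\Tr_{\rm bb}}

\title[Scattering phase and pseudo-orbits]%
{Scattering phase asymptotics\\ via wave packets and pseudo-orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

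\begin{document}

\begin{abstract}
Dyatlov and Guillarmou bounded the remainder in the Weyl law for the
scattering phase of a manifold Euclidean near infinity in terms of the
volume of the set of geodesics trapped for twice the Ehrenfest time.
We give a short proof of their theorem, which uses Egorov's theorem
for bounded times only. The proof replaces that set by the union of
the closed pseudo-orbits of the geodesic flow. For hyperbolic
trapping, this yields a remainder governed by the Minkowski dimension
of the trapped set.
\end{abstract}

\maketitle

\addtocounter{section}{1}
\addcontentsline{toc}{section}{1. Introduction}

In this paper, we give a new proof of the main theorem of
Dyatlov--Guillarmou~\cite{DyGu1}, a high energy expansion of the
\emph{scattering phase} $s(z)$ whose remainder measures the amount of
classical trapping. They deduce it from their local Weyl
law~\cite[Theorem~4]{DyGu2}. That law rests on a microlocal study of
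distorted plane waves and of the scattering resolvent, on propagation
up to the Ehrenfest time in an exotic symbol calculus, and on a trace
formula for Fourier integral operators with exotic symbols.

None of these tools is used here. We write the difference between
$s(z)$ and its smoothing at unit scale as a trace, and evaluate the
trace on wave packets of width $z^{-1/2}$. For a bounded time, a packet
follows a geodesic. We then expand it in new packets and start again.
Each step produces an $\mc O(z^{-\infty})$ error, so we can afford
polynomially many steps. It follows that a packet can return to its
starting point only along a closed pseudo-orbit, and a packet which
does not return contributes $\mc O(z^{-\infty})$ to the trace. The
Ehrenfest time appears only at the end, in a Gronwall estimate for the
geodesic flow. The microlocal results we quote are the standard
semiclassical calculus, Egorov's theorem for $|t|\leq1$, and the
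expansion at $t=0$ of the wave trace of a closed manifold.

\subsection{Euclidean near infinity case}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension
$n+1$, with a compact subset $N$ whose complement is isometric to
$\{x\in\rr^{n+1};\,|x|>R_0\}$. Put $P=\sqrt{\Delta}$ and
$P_0=\sqrt{\Delta_0}$, where $\Delta$ and $\Delta_0$ are the
nonnegative Laplacians of $M$ and $\rr^{n+1}$. Take
$\chi_1\in C_0^\infty(\rr^{n+1})$ equal to $1$ near $0$. For large $r$
we view $\chi_r(x)=\chi_1(x/r)$ also as a function on $M$, equal to
$1$ on $N$. The scattering phase, or spectral shift function, is
determined up to a constant by
\begin{equation}\label{defs}
\int_0^\infty\varphi(\la)s'(\la)\,d\la=\Trbb[\varphi]:=
\lim_{r\to\infty}\big(\Tr(\chi_r\varphi(P_0))-\Tr(\chi_r\varphi(P))\big)
\end{equation}
for $\varphi\in C_0^\infty((0,\infty))$. The limit is the black-box
trace used in~\cite{DyGu1}, as one sees by integrating the kernels
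over the diagonal. By the Birman--Krein formula~\cite{BiKr}, $s$ is
smooth on $(0,\infty)$.

Denote by $g^t$ the geodesic flow on $S^*M$, by $\pi$ the projection
to $M$, and by $\mu_L$ the Liouville measure. Norms of differentials
and distances $d(\cdot,\cdot)$ refer to the Sasaki metric. The
\emph{trapped set} $K\subset S^*M$ is the union of the bounded orbits.
We set
\[
\begin{gathered}
\mc T(t):=\{w\in S^*M;\ \pi(w)\in N,\ \pi(g^tw)\in N\},\\
\Lambda_{\max}:=\limsup_{|t|\to\infty}\frac1{|t|}
\log\sup_{w\in\mc T(t)}\|dg^t(w)\|.
\end{gathered}
\]

\begin{theo}[Dyatlov--Guillarmou]\label{t:main}
There are coefficients $c_j$ such that for every
$\Lambda_0>\Lambda_{\max}$ and $L\in\nn$, as $z\to+\infty$,
\[
s(z)=\sum_{j=0}^Lc_jz^{n+1-j}
+\mc O\big(z^n\mu_L(\mc T(\Lambda_0^{-1}\log z))\big)+\mc O(z^{n-L}).
\]
If $K=\emptyset$, the first remainder can be omitted.
\end{theo}

This is~\cite[Theorem~1]{DyGu1}. The hypothesis $\mu_L(K)=0$ made there
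ensures that the first remainder is $o(z^n)$. We do not need it in the
proof.

\subsection{Relation with pseudo-orbits}

Write $N_r:=N\cup\{R_0<|x|\leq R_0+r\}$, and fix $t_0\in(0,1/2)$ such
that $2t_0$ is less than the injectivity radius of $M$. A \emph{closed
$\eps$-pseudo-orbit} is a periodic sequence $(w_j)_{j\in\zz}$ in
$S^*M\cap\pi^{-1}(N_4)$ such that, for some step $\tau\in[t_0,2t_0]$,
\[
d(g^\tau w_j,w_{j+1})<\eps\quad\text{for all }j.
\]
The period is arbitrary. Let $\mc C(\eps)$ be the set of all points of
such sequences; it is relatively open in $S^*M\cap\pi^{-1}(N_4)$. We
obtain Theorem~\ref{t:main} from

\begin{theo}\label{t:chain}
There are coefficients $c_j$ such that for every $\gamma\in(0,1/2)$ and
$L\in\nn$, as $z\to+\infty$,
\[
s(z)=\sum_{j=0}^Lc_jz^{n+1-j}
+\mc O\big(z^n\mu_L(\mc C(z^{-\gamma}))\big)+\mc O(z^{n-L}).
\]
\end{theo}

\subsection{Hyperbolic trapped sets}

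Theorem~\ref{t:chain} and the shadowing theorem also give

\begin{cor}\label{c:hyp}
Assume that $K$ is a nonempty hyperbolic set for $g^t$, with upper
Minkowski dimension $\dim_MK$. If $2\alpha+1>\dim_MK$, then
\[
s(z)=\sum_{j=0}^{n+1}c_jz^{n+1-j}+\mc O(z^\alpha).
\]
\end{cor}

This is the exponent in the fractal upper bounds for resonances of
Sj\"ostrand--Zworski~\cite{SjZw}. In~\cite{DyGu1} it is obtained when
the curvature is $-1$ near $K$. For variable curvature and odd
dimension, \cite[Theorem~2]{DyGu1} reduces it to a bound on the number
of resonances in discs of logarithmic radius, which is left open there.

\subsection{Previous results}

Complete expansions of $s(z)$ in the absence of trapping are due to
Petkov--Popov~\cite{PePo} for obstacles and to Robert~\cite{Ro} for
metrics. The remainder $\mc O(z^n)$ under arbitrary trapping was
obtained, in various settings, by Melrose~\cite{Me}, Robert~\cite{Ro}
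and Christiansen~\cite{Chr}. See~\cite{DyGu1,GMWZ} for more history.
The volumes $\mu_L(\mc T(t))$ also control the number of resonances in
strips, by Dyatlov--Galkowski~\cite{DyGa}. On closed manifolds, the
link between recurrence and the Weyl remainder goes back to
Duistermaat--Guillemin~\cite{DuGu}. Quantitative versions, which follow
true orbits up to the Ehrenfest time, are given by
Canzani--Galkowski~\cite{CaGa} and Savale~\cite{Sa}.

Several ingredients of our proof are borrowed. Lemma~\ref{l:robert} is
Robert's commutator identity~\cite{Ro}, which is also the first step
in~\cite{DyGu1}. The concentration of a propagator near the graph of
the flow, in a frame of wave packets, goes back to
C\'ordoba--Fefferman~\cite{CoFe}, and
Combescure--Ralston--Robert~\cite{CRR} used wave packets to compute
traces. Our packets are a version of the isotropic states
of~\cite{GUW}, defined by iterated regularity as is customary for
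Lagrangian distributions. Propagating in steps of bounded length and
discarding the outgoing part is done, for observables and logarithmic
times, in~\cite{DyGu2}. The Tauberian step is a form of Esseen's
smoothing inequality~\cite[\S XVI.3]{Fe}. Our contribution is to combine
these with pseudo-orbits in Proposition~\ref{p:noreturn}, which removes
the need for a long time calculus.

\section{Asymptotics of the spectral shift function using pseudo-orbits}

Throughout, $h=1/z$ and $U(t)=e^{-itP}$.

\subsection{Reduction to a local trace}

If $\varphi\in\mc S(\rr)$ is even, then
$\varphi(P)=\frac1{2\pi}\int\hat\varphi(t)\cos(tP)\,dt$. By elliptic
regularity, its kernel is smooth and bounded by a Schwartz seminorm of
$\varphi$. By finite speed of propagation, the difference of the
kernels of $\varphi(P)$ and $\varphi(P_0)$ at $(x,x)$ depends only on
the values of $\hat\varphi$ on $\{|t|>|x|/2\}$ when $|x|$ is large, and
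so is $\mc O(|x|^{-\infty})$. Thus the limit in~\eqref{defs} defines a
continuous functional on even Schwartz functions.

Let $V$ be a smooth vector field on $M$ equal to
$V_0=\frac12x\cdot\pl_x$ outside $N_1$. Since
$[\Delta_0,V_0]=\Delta_0$, the second order differential operator
$Q:=[\Delta,V]-\Delta$ is supported in $N_1$.

\begin{lem}\label{l:robert}
For each bounded Borel function $\varphi$ with compact support in
$(0,\infty)$,
\[
\int_0^\infty\la^2\varphi(\la)s'(\la)\,d\la=\Tr(\varphi(P)Q).
\]
\end{lem}

\begin{proof}
Both sides are measures in $\varphi$, because
$\mathbf 1_{[0,\la]}(P)Q$ is of trace class for each $\la$. So it
suffices to prove $\Trbb[\la^2\varphi]=\Tr(\varphi(P)Q)$ for even
$\varphi\in\mc S(\rr)$, and by density we may take
$\hat\varphi\in C_0^\infty$. For large $r$, cyclicity of the trace gives
\[
\begin{split}
0&=\Tr\big(\varphi(P)[\Delta,\chi_rV]\big)
=\Tr\big(\varphi(P)([\Delta,\chi_r]V+\chi_r\Delta+Q)\big),\\
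0&=\Tr\big(\varphi(P_0)[\Delta_0,\chi_rV_0]\big)
=\Tr\big(\varphi(P_0)([\Delta_0,\chi_r]V_0+\chi_r\Delta_0)\big).
\end{split}
\]
The first terms on the right agree for large $r$, by finite speed of
propagation. Subtracting the two lines proves the claim.
\end{proof}

Fix a real even $\rho\in\mc S(\rr)$ with $\hat\rho=1$ on $[-t_0,t_0]$
and $\supp\hat\rho\subset(-2t_0,2t_0)$. Fix also
$\psi\in C_0^\infty((1/2,2))$ equal to $1$ near $1$, let
$\til\psi(\la)=\la^{-2}\psi(\la)$, and put
\begin{equation}\label{defF}
f(\la):=\mathbf 1_{[0,\infty)}(\la)-\int_{-\infty}^\la\rho,\qquad
F:=f(z-P),\qquad S:=\til\psi(hP)h^2Q.
\end{equation}
The function $f$ is bounded, and it agrees with a Schwartz function
outside any neighbourhood of $0$.

\begin{lem}\label{l:reduction}
There are coefficients $c_j$ such that for all $L$,
\[
s(z)=\sum_{j=0}^Lc_jz^{n+1-j}+\Tr(FS)+\mc O(z^{n-L}).
\]
\end{lem}

\begin{proof}
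The tempered distribution
$\sigma:\varphi\mapsto\Trbb[\varphi(\la)+\varphi(-\la)]$ equals $s'$ on
$(0,\infty)$. Extend $s$ to $\rr$ as a primitive of $\sigma$. Since
$f'=\delta_0-\rho$, we have $s-s*\rho=\sigma*f$. The function
$\la\mapsto(1-\psi(h\la))f(z-\la)$ is $\Oh$ in $\mc S(\rr)$, so by
Lemma~\ref{l:robert}
\[
\begin{split}
s(z)-(s*\rho)(z)&=\int f(z-\la)\psi(h\la)s'(\la)\,d\la+\Oh\\
&=\Tr(FS)+\Oh.
\end{split}
\]
It remains to show that $(s*\rho)'=\sigma*\rho$ has a complete
expansion in the powers $z^{n-k}$, $k\geq0$, with no $z^{-1}$ term.

We use the following classical result~\cite[\S\S1--2]{DuGu}. If
$\la_j^2$, with $\la_j\geq0$, are the eigenvalues of a closed manifold
of dimension $n+1$ without closed geodesics of length at most $2t_0$,
then
\begin{equation}\label{DG}
\sum_j\rho(z-\la_j)\sim\sum_{k\geq0}a_kz^{n-k}\quad\text{as }z\to+\infty,
\end{equation}
and the sum decays rapidly as $z\to-\infty$. Here $a_{n+1}=0$. Indeed,
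the integral of the left side against $e^{-\eps^2z^2}$ is
$\sum_je^{-\eps^2\la_j^2}+\mc O(\eps^\infty)$, and the heat trace
expansion contains no $\log\eps$ term.

Take a large flat torus, and form a second closed manifold by replacing
a ball of radius $R_0$ in it with $N$. By finite speed of propagation,
$(\sigma*\rho)(z)$ is the difference of the sums
$\sum_{j,\pm}\rho(z\pm\la_j)$ for these two manifolds.
Thus~\eqref{DG} gives the required expansion.
\end{proof}

\subsection{Wave packets}

For $w\in T^*M\setminus0$, let $|w|$ be its length and $\hat w=w/|w|$.
We extend $g^t$ to $T^*M\setminus0$ as the Hamiltonian flow of $|w|$,
which commutes with $w\mapsto\hat w$.

Let $\Psi^0$ be the standard algebra of semiclassical
pseudodifferential operators of order $0$, with symbol bounds uniform
in the Euclidean end. Let $\Psi\subset\Psi^0$ consist of the
quantizations of bounded families in $C_0^\infty(T^*M\setminus0)$,
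modulo $\Oh$ smoothing operators. Besides the symbol calculus, we use
two standard facts; see~\cite{Zw}, and~\cite[\S\S2.2--2.3]{DyGa} for
manifolds with Euclidean ends.
\begin{enumerate}
\item[(A)] If $\varphi\in C_0^\infty((0,\infty))$, then
$\varphi(hP)\in\Psi^0$ has order $-\infty$ and principal symbol
$\varphi(|w|)$. Its full symbol is determined locally by $\varphi$ and
the metric. It is microlocally $0$, respectively $1$, on any open set
where $\varphi(|w|)$ is.
\item[(B)] If $A\in\Psi$ has principal symbol $a$, then
$U(-t)AU(t)\in\Psi$ has principal symbol $a\circ g^t$, uniformly for
$|t|\leq1$.
\end{enumerate}
Below, points, times, sets and symbols may all depend on $h$. Our
estimates are therefore uniform in these data, as one sees by making
the worst choice for each $h$.

Let $w$ lie in a fixed compact set $\mc K\subset T^*M\setminus0$. We
call a family $u=u(h)\in L^2(M)$ a \emph{packet at $w$} if, for all
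$k\geq0$ and all $A_1,\dots,A_k\in\Psi$ with principal symbols
$a_1,\dots,a_k$,
\begin{equation}\label{packet}
\|(A_1-a_1(w))\cdots(A_k-a_k(w))u\|=\mc O(h^{k/2}).
\end{equation}
The packets at $w$ form a vector space, which contains every $\Oh$
family.

\begin{lem}\label{l:packet}
Let $u$ be a packet at $w\in\mc K$, and let $A\in\Psi^0$ have principal
symbol $a$.\\
1) If $\WF_h(A)\cap\mc K=\emptyset$, then $Au=\Oh$.\\
2) $Au$ and $h^{-1/2}(A-a(w))u$ are packets at $w$.\\
3) For $|t|\leq1$, $U(t)u$ is a packet at $g^tw$.\\
4) If $v$ is a packet at $w'$, then
$|\cjg u,v\cjd|\leq C_k(1+h^{-1/2}d(w,w'))^{-k}$ for all $k$.
\end{lem}

\begin{proof}
1) Take $B\in\Psi$ with principal symbol $1$ on $\mc K$ and $AB=\Oh$.
Then $Au=A(1-B)^ku+\Oh=\mc O(h^{k/2})$ for all $k$.

2) By 1) we may assume $A\in\Psi$, and then this is immediate
from~\eqref{packet}.

3) Use (B) and $(A_j-a_j(g^tw))U(t)=U(t)\big(U(-t)A_jU(t)-a_j(g^tw)\big)$.

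4) Using the coordinates of an embedding into a Euclidean space, we
find a real $b$, in a fixed finite subset of
$C_0^\infty(T^*M\setminus0)$, with $|b(w')-b(w)|\geq c\,d(w,w')$. Let
$B$ be a self-adjoint quantization of $b$. By the binomial formula,
\[
(b(w')-b(w))^k\cjg u,v\cjd=\sum_{j=0}^k\binom kj
\big\cjg(B-b(w))^ju,(b(w')-B)^{k-j}v\big\cjd,
\]
and each term on the right is $\mc O(h^{k/2})$.
\end{proof}

We now resolve the identity into packets. Take a finite atlas, one of
whose charts is the end $M\setminus N$, and subordinate real cutoffs
with $\sum_i\zeta_i^2=1$. We arrange that those belonging to the other
charts have compact support in $N_1$. Fix
$\beta\in C_0^\infty(\rr^{n+1})$ with $\|\beta\|_{L^2}=1$. For
$w=(x,\xi)$ over the $i$-th chart, put
\[
e_w(y):=h^{-\frac{n+1}4}\,\zeta_i(y)(\det g(y))^{-\frac14}\,
\beta\Big(\frac{y-x}{\sqrt h}\Big)e^{i(y-x)\cdot\xi/h},
\]
and put $e_w=0$ for other $w$. We suppress the index of the chart, and
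every integral in $w$ includes a sum over it. Let
$dm=(2\pi h)^{-n-1}dx\,d\xi$. For small $h$, Plancherel's formula in
$\xi$ gives $\int|\cjg u,e_w\cjd|^2dm=\|u\|^2$. Hence the operators
\[
\Pi_Yu:=\int_Y\cjg u,e_w\cjd\,e_w\,dm(w),\qquad Y\subset T^*M\text{ Borel},
\]
are additive in $Y$, with $0\leq\Pi_Y\leq\Pi_{T^*M}=1$, and
\begin{equation}\label{trace}
\Tr B=\int\cjg Be_w,e_w\cjd\,dm(w)
\end{equation}
for $B$ of trace class. If $Y$ lies in a fixed compact set and $B$ is a
bounded operator or functional, then
\begin{equation}\label{superpose}
\|B\Pi_Y\|\leq Ch^{-n-1}\sup_{w\in Y}\|Be_w\|.
\end{equation}
Finally, let $A\in\Psi$ satisfy $A=A\chi$ for some
$\chi\in C_0^\infty(M)$, and let $X$ be a neighbourhood of $\WF_h(A)$.
Then $Ae_w=0$ for $x$ outside a compact set, and integration by parts
gives $\|Ae_w\|=\mc O(h^\infty\cjg\xi\cjd^{-\infty})$ for $w\notin X$.
Therefore
\begin{equation}\label{tail}
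\int_{T^*M\setminus X}\|Ae_w\|\,dm(w)=\Oh.
\end{equation}

\begin{lem}\label{l:frame}
Let $w\in\mc K$. Then:\\
1) $e_w$ is a packet at $w$.\\
2) If $u$ is a packet at $w$ and $d(w,Y)\geq h^{\gamma}$ for a fixed
$\gamma<1/2$, then $\Pi_Yu=\Oh$.
\end{lem}

\begin{proof}
1) By pseudolocality we can work in the chart. There
\[
e_w(y)=h^{-\frac{n+1}4}e^{i(y-x)\cdot\xi/h}\,\til\beta(y'),\qquad
y'=(y-x)/\sqrt h,
\]
with $\til\beta$ bounded in $\mc S(\rr^{n+1})$. On functions of this
form, $h^{-1/2}(a(y,-ih\pl_y)-a(w))$ acts by applying to $\til\beta$
the operator $q(y',-i\pl_{y'})$, where
\[
q(y',\eta)=h^{-1/2}\big(a(x+\sqrt h\,y',\xi+\sqrt h\,\eta)-a(x,\xi)\big).
\]
Uniformly in $h$, we have $q=\mc O(|y'|+|\eta|)$, and the derivatives of
$q$ of positive order are bounded. So this operator preserves
boundedness in $\mc S$, and~\eqref{packet} follows by iteration.

2) By Lemma~\ref{l:packet} we may replace $u$ by the packet $v=A^*u$,
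where $A\in\Psi$ is compactly supported and microlocally $1$ near
$\mc K$. We have
\[
\|\Pi_Yv\|^2\leq\cjg\Pi_Yv,v\cjd=\int_Y|\cjg v,e_{w'}\cjd|^2\,dm(w').
\]
Apply part 4) of Lemma~\ref{l:packet} on a compact neighbourhood of
$\WF_h(A)$ in $T^*M\setminus0$, and~\eqref{tail} outside of it.
\end{proof}

\subsection{Packets which do not return}

Define
\[
\begin{split}
X_0&:=\{w\in T^*M;\ \pi(w)\in N_2,\ 1/2\leq|w|\leq2\},\\
X_1&:=\{w\in T^*M;\ \pi(w)\in N_4,\ 1/4\leq|w|\leq4\}.
\end{split}
\]
We first check that a packet which has just left $X_1$ does not come
back to $X_0$.

\begin{lem}\label{l:exit}
Let $u$ be a packet at a point of $X_0$. Let $\tau\in[t_0,2t_0]$ and
$w'\notin X_1$, with $d(w',g^\tau X_1)=o(1)$ as $h\to0$. Then
\[
\cjg U(t)e_{w'},u\cjd=\mc O\big((1+t^2)h^\infty\big)\quad\text{for }t\geq0.
\]
\end{lem}

\begin{proof}
Suppose first that $|w'|\notin[1/4,4]$. Take a real
$\varphi\in C_0^\infty((1/3,3))$ equal to $1$ near $[1/2,2]$. By (A)
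and Lemma~\ref{l:packet}, $u=\varphi(hP)u+\Oh$ and
$\varphi(hP)e_{w'}=\Oh$. The claim follows, as $\varphi(hP)$ commutes
with $U(t)$.

Otherwise $w'=(x,\xi)$ with $|x|>R_0+4$ and $|\xi|\in[1/4,4]$. Since
$g^{-\tau}w'$ is $o(1)$ close to $X_1$, we have
$|x-\tau\hat\xi|\leq|x|+o(1)$. Squaring gives $x\cdot\xi>0$ for small
$h$. Let $\theta\in C_0^\infty(\rr^{n+1})$ equal $1$ near $0$ and have
small support, and consider the free wave
\[
v(t,y):=\frac{h^{-3(n+1)/4}}{(2\pi)^{n+1}}\int
e^{\frac ih((y-x)\cdot\eta-t|\eta|)}\,\theta(\eta-\xi)\,
\hat\beta\Big(\frac{\eta-\xi}{\sqrt h}\Big)\,d\eta.
\]
Thus $v(t)=e^{-itP_0}v(0)$ and $v(0)=e_{w'}+\Oh$ in $L^2$. For $t\geq0$
we have $|x+t\eta/|\eta||^2\geq(1-\kappa)(|x|^2+t^2)$ on the support of
the integrand, where $\kappa$ is small if $\supp\theta$ is. So for
$|y|\leq R_0+3$, the $\eta$-gradient of the phase has length at least
$c(1+t)$, while its higher derivatives are $\mc O(1+t)$. Each
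integration by parts gains a factor $\sqrt h$. Hence $v$ and its
derivatives are $\Oh$ on $\{|y|\leq R_0+3\}$, uniformly in $t\geq0$.

Take $\chi\in C_0^\infty(M)$ supported in $N_3$ and equal to $1$ near
$N_2$, and $\varphi\in C_0^\infty((0,\infty))$ equal to $1$ on
$[1/8,8]$. Then $v=\varphi(hP_0)v$, and the function
\[
E(t):=U(t)\varphi(hP)e_{w'}-(1-\chi)v(t)
\]
on $M$ satisfies $(\pl_t^2+\Delta)E=[\Delta,\chi]v=\Oh$ in $L^2$. Its
Cauchy data at $t=0$ are $\Oh$ in $L^2$, by the locality statement in
(A) applied to $\varphi(\la)$ and to $\la\varphi(\la)$. Duhamel's
formula and $\|\sin(tP)/P\|\leq t$ give
$\|E(t)\|=\mc O((1+t^2)h^\infty)$. This proves the lemma, since
$\varphi(hP)e_{w'}=e_{w'}+\Oh$ and $(1-\chi)u=\Oh$.
\end{proof}

The next statement is the main step of the proof.

\begin{prop}\label{p:noreturn}
Fix $\gamma\in(0,1/2)$ and $L\in\nn$. If $u$ is a packet at $w\in X_0$
and $\hat w\notin\mc C(h^\gamma)$, then
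\[
\cjg U(t)u,u\cjd=\Oh\quad\text{for }t_0\leq|t|\leq h^{-L}.
\]
\end{prop}

\begin{proof}
Changing the sign of $t$ conjugates the left side. So we may take
$t=k\tau$, with $\tau\in[t_0,2t_0]$ and an integer
$1\leq k\leq Ch^{-L}$. Fix $\gamma'\in(\gamma,1/2)$ and put
$\eps=h^{\gamma'}$. Let $Y_0$ be the open ball of radius $\eps$ about
$w$. For $j\geq1$, split the open $\eps$-neighbourhood of
$g^\tau Y_{j-1}$ into its part $Y_j$ inside $X_1$ and its part $Z_j$
outside $X_1$.

We claim that $Y_k\cap Y_0=\emptyset$. Otherwise there are points
$w_j\in Y_j$, $0\leq j\leq k$, with $d(g^\tau w_{j-1},w_j)<\eps$ and
$w_k\in Y_0$. Replace $w_0$ and $w_k$ by $w$, project to $S^*M$ and
extend periodically. This gives
$\hat w\in\mc C(C\eps)\subset\mc C(h^\gamma)$ for small $h$, with $C$
independent of $k$, a contradiction.

Now put $u_0=\Pi_{Y_0}u$ and $u_j=\Pi_{Y_j}U(\tau)u_{j-1}$. Then
$\|u_j\|\leq\|u\|$, and $u_0=u+\Oh$ by Lemma~\ref{l:frame}. For
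$w'\in Y_{j-1}$, the function $U(\tau)e_{w'}$ is a packet at
$g^\tau w'$, so Lemma~\ref{l:frame} and~\eqref{superpose} give
\[
\|(1-\Pi_{Y_j}-\Pi_{Z_j})U(\tau)\Pi_{Y_{j-1}}\|=\Oh
\]
uniformly in $j$. Thus
$U(\tau)u_{j-1}=u_j+\Pi_{Z_j}U(\tau)u_{j-1}+\Oh$. As $U$ is unitary and
$k\leq Ch^{-L}$, summing gives
\[
U(t)u=u_k+\sum_{j=1}^kU((k-j)\tau)\,\Pi_{Z_j}U(\tau)u_{j-1}+\Oh.
\]
Pair this identity with $u$. The sum contributes $\Oh$, by
Lemma~\ref{l:exit} and~\eqref{superpose}. The remaining term is
$\cjg u_k,u\cjd=\cjg U(\tau)u_{k-1},\Pi_{Y_k}u\cjd$. It is $\Oh$ by
Lemma~\ref{l:frame}, since $d(w,Y_k)\geq\eps$.
\end{proof}

\subsection{Estimate of the trace}

We can now bound the operator $F$ of~\eqref{defF} on a single packet.

\begin{lem}\label{l:single}
Let $u$ be a packet at $w\in X_0$, and fix $\gamma\in(0,1/2)$. Then:\\
1) $|\cjg Fu,u\cjd|\leq Ch^{1/2}\big(1+h^{-1}(|w|-1)^2\big)^{-1}$.\\
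2) If $\hat w\notin\mc C(h^\gamma)$, then $\cjg Fu,u\cjd=\Oh$.
\end{lem}

\begin{proof}
For $T\geq1$ let $G_T=(1+T^2(z-P)^2)^{-1/2}$. Every $v\in L^2(M)$
satisfies
\begin{equation}\label{esseen}
\|G_Tv\|^2\leq\frac CT\int_{|t|\leq t_0T}|\cjg U(t)v,v\cjd|\,dt.
\end{equation}
To see this, take a Schwartz function $\phi\geq\mathbf 1_{[0,1]}$ with
$\supp\hat\phi\subset[-t_0,t_0]$. The spectral measure of $v$ gives to
$[\la,\la+1/T]$ a mass at most $\cjg\phi(T(P-\la))v,v\cjd$. By Fourier
inversion, this is bounded by the right side of~\eqref{esseen}. Now sum
over $\la=z+j/T$, $j\in\zz$, with the weights $(1+j^2)^{-1}$.

1) We have $d(g^tw,w)\geq|t|$ for $|t|\leq t_0$. So by
Lemma~\ref{l:packet}, every packet $v$ at $w$ satisfies
$|\cjg U(t)v,v\cjd|\leq C(1+|t|/\sqrt h)^{-2}$ for these $t$,
and~\eqref{esseen} gives $\|G_1v\|=\mc O(h^{1/4})$. In particular
$\|G_1^2u\|=\mc O(h^{1/4})$.

Take $\varphi\in C_0^\infty((0,\infty))$ with $\varphi(\la)=\la$ on
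$[1/2,2]$. Then $v=h^{-1/2}(\varphi(hP)-|w|)u$ is a packet at $w$, and
$|\varphi(h\la)-1|\leq Ch|\la-z|$. Therefore
\[
h^{-1/2}(|w|-1)G_1^2u=h^{-1/2}G_1^2(\varphi(hP)-1)u-G_1^2v=\mc O(h^{1/4}).
\]
Since $|f(\la)|\leq C(1+\la^2)^{-2}$, we have
$|\cjg Fu,u\cjd|\leq C\|G_1^2u\|^2$, and 1) follows.

2) Let $T=h^{-L}$. The function $f(\la)-f(T\la)$ is Schwartz, with
Fourier transform $(\hat\rho(t/T)-\hat\rho(t))/(it)$. This transform is
bounded uniformly in $T$ and supported in $\{t_0\leq|t|\leq T\}$. Also,
$|f(T\la)|\leq C(1+T^2\la^2)^{-1}$. Hence, by~\eqref{esseen},
\[
|\cjg Fu,u\cjd|\leq C\int_{t_0\leq|t|\leq T}|\cjg U(t)u,u\cjd|\,dt
+\frac CT\|u\|^2.
\]
By Proposition~\ref{p:noreturn} this is $\mc O(h^L)$, and $L$ is
arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:chain}]
By (A), the operator $S$ of~\eqref{defF} lies in $\Psi$, and $X_0$ is a
neighbourhood of $\WF_h(S)$. From~\eqref{trace} and~\eqref{tail} we get
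\[
\Tr(FS)=\int_{X_0}\cjg FSe_w,e_w\cjd\,dm(w)+\Oh.
\]
By polarization, the integrand is
$\frac14\sum_{l=0}^3i^l\cjg Fu_l,u_l\cjd$, where $u_l=Se_w+i^le_w$ is a
packet at $w$. By Lemma~\ref{l:single}, the points with
$\hat w\notin\mc C(h^\gamma)$ contribute $\Oh$. In polar coordinates
$w=r\hat w$, the other points contribute at most
\[
Ch^{-n-1}\mu_L(\mc C(h^\gamma))
\int_{1/2}^2\frac{h^{1/2}\,dr}{1+h^{-1}(r-1)^2}
\leq C'h^{-n}\mu_L(\mc C(h^\gamma)).
\]
The theorem now follows from Lemma~\ref{l:reduction}.
\end{proof}

\section{Volume of the set of closed pseudo-orbits}

\subsection{The general case}

The flow is Lipschitz on compact sets for bounded times. So for each
$q\in\zz$, every closed $\eps$-pseudo-orbit with step $\tau$ satisfies
\begin{equation}\label{block}
d(g^{q\tau}w_j,w_{j+q})\leq C_q\,\eps\quad\text{for all }j.
\end{equation}

\begin{lem}\label{l:nearK}
The set $K$ is compact, and $\pi(K)$ lies in the interior of $N$. Each
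neighbourhood of $K$ contains $\mc C(\eps)$ for small $\eps$. In
particular, if $K=\emptyset$ then $\mc C(\eps)=\emptyset$ for small
$\eps$.
\end{lem}

\begin{proof}
In one of the two time directions, a geodesic starting in
$M\setminus N$ is a ray with $|x+t\xi|\geq|t|$. By continuity, no
geodesic meeting the closure of $M\setminus N$ is bounded. So $\pi(K)$
lies in the interior of $N$, and
$K=\bigcap_tg^t(S^*M\cap\pi^{-1}(N))$ is compact.

Let $w$ be a limit of points of $\mc C(\eps)$ along a sequence
$\eps\to0$. We may assume that the corresponding steps converge to some
$\tau$. By~\eqref{block}, $\pi(g^{q\tau}w)\in N_4$ for all $q\in\zz$,
so $w\in K$. The second claim follows by compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $K=\emptyset$, apply Theorem~\ref{t:chain} and Lemma~\ref{l:nearK}.
Otherwise $\Lambda_{\max}\geq0$, and we choose $\Lambda$ and $\gamma$
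with
\[
\Lambda_{\max}<\Lambda<\Lambda_0,\qquad
\frac{\Lambda}{2\Lambda_0}<\gamma<\frac12.
\]
Put $\eps=z^{-\gamma}$ and $t_z=\Lambda_0^{-1}\log z$. By
Theorem~\ref{t:chain} and the invariance of $\mu_L$, it suffices to
show that for large $z$
\begin{equation}\label{inclusion}
g^{-t_z/2}(\mc C(\eps))\subset\mc T(t_z).
\end{equation}

Since $K\subset\mc T(t)$ for all $t$, there is $t_1\geq1$ such that
$\|dg^t\|<e^{\Lambda|t|}$ on $K$ for $t_1\leq|t|\leq t_1+1$. By
compactness, this remains true on the $2\eta$-neighbourhood of $K$ for
some $\eta>0$. Let $(w_j)$ be a closed $\eps$-pseudo-orbit with step
$\tau$. By Lemma~\ref{l:nearK}, $d(w_j,K)=o(1)$ uniformly as
$z\to\infty$.

Choose an integer $q$, of either sign, such that $t=q\tau$ satisfies
$t_1\leq|t|\leq t_1+1$. For $l\geq0$ set $d_l=d(g^{lt}w_0,w_{lq})$. If
$d_l<\eta$, a minimizing path between these two points stays in the
$2\eta$-neighbourhood of $K$, so~\eqref{block} gives
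\[
d_{l+1}\leq e^{\Lambda|t|}d_l+C\eps.
\]
Since $d_0=0$, induction shows that for large $z$ and $l|t|\leq t_z/2$,
\[
d_l\leq C'\eps\,e^{\Lambda l|t|}\leq C'z^{\Lambda/(2\Lambda_0)-\gamma}=o(1).
\]
As $K$ is invariant and $|t|\leq t_1+1$, it follows that
$d(g^{\pm t_z/2}w_0,K)=o(1)$, uniformly in $w_0\in\mc C(\eps)$. By
Lemma~\ref{l:nearK}, both points $g^{\pm t_z/2}w_0$ lie over $N$ for
large $z$. This is~\eqref{inclusion}.
\end{proof}

\subsection{The hyperbolic case}

We use the Lipschitz shadowing theorem~\cite[\S1.5]{Pi}. It provides,
for a compact hyperbolic set $K$, a neighbourhood $W$ and constants
$C,\eps_0>0$ with the following property. Suppose that
$\eps\leq\eps_0$, and that a map $\omega:\rr\to W$ satisfies
$d(g^t\omega(t'),\omega(t+t'))<\eps$ for all $t'\in\rr$ and $|t|\leq1$.
Then there are a point $w$ and an increasing homeomorphism $\kappa$ of
$\rr$ with $d(g^{\kappa(t)}w,\omega(t))\leq C\eps$ for all $t$.

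\begin{proof}[Proof of Corollary~\ref{c:hyp}]
Given a closed $\eps$-pseudo-orbit, put $\omega(j\tau+t)=g^tw_j$ for
$0\leq t<\tau$. By~\eqref{block} and Lemma~\ref{l:nearK}, the shadowing
theorem applies for small $\eps$, with a constant multiple of $\eps$ in
place of $\eps$. The shadowing orbit is bounded, so it lies in $K$.
Thus $\mc C(\eps)$ is contained in a $C\eps$-neighbourhood of $K$.

Choose $\alpha'<\alpha$ with $2\alpha'+1>\dim_MK$. Since $S^*M$ has
dimension $2n+1$, we get
$\mu_L(\mc C(\eps))=\mc O(\eps^{2(n-\alpha')})$. The first remainder in
Theorem~\ref{t:chain} is then $\mc O(z^{n-2\gamma(n-\alpha')})$, which
is $\mc O(z^\alpha)$ for $\gamma$ close to $1/2$. Finally, $\alpha>0$
because $K$ contains an orbit, so we may take $L=n+1$.
\end{proof}

\end{document}
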